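# Rerouting shortest paths in $K_{1,3}\square P_h$-minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call two shortest $st$-paths adjacent if they differ in a single vertex. The Shortest Path Rerouting Problem asks whether two given shortest paths are joined by a sequence of adjacent ones. Bonsma solved it in polynomial time for planar graphs. We solve it in polynomial time for every class that excludes $K_{1,3}\square P_h$ as a minor, for some $h$. This covers graphs of treewidth three, $K_5$-minor-free and $K_{3,h}$-minor-free graphs, and all 3-sums of graphs that have bounded genus after deleting boundedly many vertices. The required sequences can be exponentially long. The problem becomes PSPACE-complete when $K_{1,3}$ is replaced by $K_{1,4}$, and it is PSPACE-complete for treewidth five. The algorithm rests on a general theorem about reconfiguration across separators whose states form a path or a cycle.

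## 1 Introduction

A *reconfiguration problem* asks whether one solution of a combinatorial problem can be turned into another by small changes, passing through solutions only. For example, one may be given two satisfying assignments of a constraint system, and be allowed to change one variable at a time. With binary constraints and three values, this is PSPACE-complete even for planar constraint graphs [11]. Polynomial algorithms, such as the one for 3-colorings [6], tend to be tailored to a single problem.

Bonsma [2] proposed a general method, developed further in [3]. It sweeps over the instance along small separators, and maintains a contracted solution graph of the part already seen. This graph may grow exponentially. Bonsma suggested looking for other ways to control it, and asked what happens for bounded treewidth. Wrochna [18] then showed that several reconfiguration problems are PSPACE-complete for some constant bandwidth. This leaves the question that motivates the present paper: which separators do make reconfiguration tractable?

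We consider the *Shortest Path Rerouting (SPR)* problem of Kamiński et al [12]. Its input is a graph $G$ with two shortest $st$-paths $P$ and $Q$. One must decide whether $P$ can be changed into $Q$ one vertex at a time, keeping a shortest $st$-path throughout.

SPR is PSPACE-complete [1], also for bounded bandwidth [18]. It is polynomial for claw-free and chordal graphs [1], circle graphs [8], and planar graphs [2]. Bousquet et al [4] list it among the problems for which no explicit width is known to be hard. Its complexity on 2-, 3- and 4-degenerate graphs is asked in [5].

Let $B_h=K_{1,3}\square P_h$. This graph consists of four disjoint paths on $h$ vertices. One of them is the *spine*, and its $j$th vertex is adjacent to the $j$th vertices of the other three. Our main result is that **SPR can be decided in time $n^{O(h)}$ on $n$-vertex graphs without a $B_h$ minor** (Theorem 14). Planar graphs are covered by $h=3$. To our knowledge, the result is new already for treewidth three, for $K_5$-minor-free graphs, and for planar graphs with one added vertex.

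We also prove that SPR is PSPACE-complete for 3-degenerate graphs of treewidth at most five (Theorem 17). Together, the two theorems give three exact thresholds (Corollary 18).

- Excluding $K_{1,r}\square P_h$ makes SPR polynomial for every $h$ if $r\le3$. If $r\ge4$, it is PSPACE-complete for some $h$.
- For tree decompositions of bounded width, SPR is polynomial if adjacent bags share at most three vertices, and PSPACE-complete if they may share four.
- Take a class closed under minors and clique-sums, and allow a bounded number of added vertices. SPR is polynomial if the class excludes $K_5$, and otherwise PSPACE-complete for some bound.

The main tool, Theorem 5, is not specific to shortest paths. It applies to any system of explicitly given parts, arranged along the edges of a tree, in which the states of each separator form a path or a cycle. It decides reachability without building a contracted solution graph. The proofs of starred statements are given in full in the appendix.

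## 2 Preliminaries

Graphs are simple and undirected. For a vertex set $D$, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$. The *adhesion* of a tree decomposition is the largest size of the intersection of two adjacent bags. A *3-sum* is a clique-sum along at most three vertices. Vertices of auxiliary graphs are called *nodes*.

As in [2], shortest $st$-paths are called *S-paths*, and $d$ is their length. The *layer* $L_i$ consists of the vertices on S-paths at distance $i$ from $s$. We write $P\leadsto Q$ if $P$ can be rerouted to $Q$.

Vertices and edges on no S-path play no role, and we always delete them. Every edge then joins consecutive layers. The neighbors of $v\in L_i$ in $L_{i-1}$ are its *in-neighbors*, and a path is *forward* if its layers increase. A *slice* is a set $L_i\cup L_{i+1}$. A *separator* is a subset of $V(G)\setminus\{s,t\}$ that meets every $st$-path.

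A *square* at layer $i$ is a cycle $x,a,y,b$ with $x\in L_{i-1}$, $a,b\in L_i$ and $y\in L_{i+1}$. The *move graph* $M_i$ has vertex set $L_i$, and contains the edge $ab$ if such a square exists. Every rerouting step follows an edge of a move graph.

**Outline** Section 3 contains the general algorithm. Section 4 applies it to SPR instances in which certain separators, called gates, occur regularly. Section 5 shows that excluding $B_h$ forces such gates. Section 6 contains the hardness result.

## 3 A Polynomial Algorithm for Networks

**Definition 1 (Network)** *A* network *consists of a tree $T$ with at least one edge, a graph $\Gamma_i$ (a* dial*) for every vertex $i$ of $T$, and a graph $X_e$ (a* gadget*) for every edge $e=ij$ of $T$. Every node of $X_e$ has a* position *on $\Gamma_i$ and one on $\Gamma_j$. Along an edge of $X_e$ at most one of these changes, and it changes to an adjacent position.*

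*A* state *selects a node of every gadget, such that gadgets sharing a dial agree on its position. A* step *either moves one gadget along an edge that changes no position, or turns one dial $i$, by moving all gadgets at $i$ along edges that lead to the same new position of $i$.*

In this section all dials have maximum degree at most two. Restrict each dial to the component of its initial position, and complete this component to a cycle $\mathbb Z_{\ell_i}$ with $\ell_i\ge3$. We keep track of winding numbers, as is done for 3-colorings in [6].

Every oriented edge of $X_e$ has a *displacement* in $\{0,\pm(1,0),\pm(0,1)\}$. The *lift* $\tilde X_e$ has node set $V(X_e)\times\mathbb Z^2$, and following an edge adds its displacement to the coordinates. A *lifted state* is a state together with an integer for every dial, congruent to its position. Steps lift uniquely. So a state $\sigma$ reaches a state $\tau$ if and only if a fixed lift of $\sigma$ reaches some lift of $\tau$.

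An *interval* is $\mathbb Z$ or a finite interval of integers. A finite interval has a lower and an upper *end*, which we distinguish even if they coincide. A *box* $I$ assigns an interval $I_i$ to every dial. For a lifted state $\sigma$ in $I$ and an edge $e=ij$, we define:

- $K(\sigma,I)$, the set of lifted states reachable from $\sigma$ within $I$;
- $Y_e(\sigma,I)$, the set of nodes of $\tilde X_e$ reachable from the node of $\sigma$ within $I_i\times I_j$.

Such a set *spans* its box if each coordinate takes all values of its interval. If $K(\sigma,I)$ spans, then so does every $Y_e(\sigma,I)$. The gadget $e$ *blocks* an end of $I_i$ if no edge of $\tilde X_e$ leaves $Y_e(\sigma,I)$ through that end.

The first lemma says that in a spanned box, gadgets can be examined separately. It follows from the mountain climbing theorem [9,17].

**Lemma 2 (\*)** *Suppose that $K(\sigma,I)$ spans $I$.*

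*(i) If $I'$ is obtained by moving an end that no gadget blocks outwards by one, then $K(\sigma,I')$ spans $I'$.*

*(ii) If $K(\tau,I)$ spans $I$, and $Y_e(\tau,I)=Y_e(\sigma,I)$ for all $e$, then $\tau\in K(\sigma,I)$.*

We could now grow the box one unit at a time. But gadgets may act as gears, so that intervals become exponentially long or infinite. We therefore need to understand a gadget in a large box. Let $n$ bound the number of nodes of every gadget, and call an interval *wide* if it has more than $W=2500n^4$ elements. Integers are written in binary.

**Lemma 3 (\*)** *Fix a gadget and a node $u$ of its lift, with coordinates $(0,0)$. Let $Y(I,J)$ be the set of nodes reachable from $u$ within $I\times J$. Suppose that $Y(I,J)$ spans $I\times J$.*

*(i) The blocked ends can be found in polynomial time.*

*(ii) Let $J$ be wide and $I'\supseteq I$. The set $F(I')$ of second coordinates in $Y(I',\mathbb Z)$ is an interval, computable in polynomial time. If $I'\subseteq[-r,r]$, then $F(I')$ is $\mathbb Z$ or has ends of absolute value at most $nr+2n^2$, and $F(\mathbb Z)=\mathbb Z$. For every $J'\supseteq J$, the second coordinates in $Y(I',J')$ form the set $J'\cap F(I')$.*

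*(iii) Let $u'$ be a node whose component within $I\times J$ also spans. The translations $z$ that preserve $I\times J$ and satisfy $u'+z\in Y(I,J)$ form the empty set or a coset of a lattice, computable in polynomial time.*

Part (ii) allows all wide intervals to be enlarged at once.

**Lemma 4 (\*)** *Let $K(\sigma,I)$ span $I$, and let $I^+$ be obtained by replacing every wide interval by $\mathbb Z$. The box formed by the ranges of the dials in $K(\sigma,I^+)$ can be computed in polynomial time.*

**Theorem 5** *For networks whose dials have maximum degree at most two, it can be decided in polynomial time whether a state $\sigma$ reaches a state $\tau$.*

**Proof:** Lift $\sigma$, and start with the box consisting of its coordinates. In each round, first replace the box by the one from Lemma 4. By Lemma 2(i), all ends of wide intervals are now blocked. If another interval has an end that no gadget blocks, move this end outwards by one and start a new round.

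The box stays spanned, and there are at most $W|V(T)|+1$ rounds. Finally all ends are blocked. So $K(\sigma,I)$ is the entire component of $\sigma$, and $I$ lists its ranges.

Do the same for a lift of $\tau$. Its other lifts are the translates $\tau+z$ with $z_i\in\ell_i\mathbb Z$, and their ranges are translated accordingly. If no lift has ranges $I$, the answer is negative. Otherwise, assume that $\tau$ has ranges $I$.

By Lemma 2(ii), $\sigma$ reaches $\tau+z$ if and only if $z_i=0$ for all finite $I_i$, and the node of $\tau+z$ lies in $Y_e(\sigma,I)$ for every $e$. By Lemma 3(iii), these conditions form a system of linear equations over the integers. Such systems can be solved in polynomial time [13]. □

For example, reconfiguration of binary constraints with three values is polynomial on forests. The dials are triangles, and the nodes of a gadget are the pairs that its constraint allows.

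## 4 A Polynomial Complexity Bound for Instances with Gates

We first remove parts of an SPR instance that cannot affect the answer. The third condition below is taken from [2].

**Definition 6** *An instance is* reduced *if:*

1. *every vertex and edge lies on an S-path;*
2. *every move graph is connected;*
3. *no vertex $a$ is* dominated*, that is, has $N(a)\subseteq N(b)$ for another vertex $b$ of its layer;*
4. *if $S\subseteq V(G)\setminus\{s,t\}$ has at most three vertices and is not a separator, then every component of $G-S$ that avoids $s$ and $t$ is a single vertex.*

**Lemma 7 (\*)** *In polynomial time, one can either conclude that $P\not\leadsto Q$, or find an equivalent reduced instance on a subgraph of $G$.*

In a reduced graph, *every slice is connected*. Indeed, $M_i$ connects $L_i$ through $L_{i+1}$, and every vertex of $L_{i+1}$ has an in-neighbor.

**Definition 8 (Gate)** *A* gate *is one of the following:*

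*(i) an inclusion-minimal separator with at most three vertices;*

*(ii) a layer $L_i$ with $0<i<d$, such that $M_i$ has maximum degree at most two;*

*(iii) a separator that forms a square $x,a,y,b$, where $x$ is the only common in-neighbor of $a$ and $b$.*

Gates of the third kind are special cases of the switches of [2]. Each gate will serve as a dial, and the forward paths between two consecutive gates will form a gadget. A state is then an S-path with a marked vertex in every gate.

**Theorem 9 (\*)** *If any $c$ consecutive layers of a reduced $n$-vertex graph contain a gate, then $P\leadsto Q$ can be decided in time $n^{O(c)}$.*

## 5 Excluded minors and the main theorem

Where there is no gate, four disjoint paths cross many layers. We show that they either build a $B_h$ minor, or force a few consecutive layers to be planar. Studying a long graph through the connections between disjoint paths is an established technique; see Kawarabayashi et al [14] and the references there.

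The *fallback* of a path is the largest $i-j$ such that it visits $L_j$ after $L_i$.

**Lemma 10 (\*)** *Let $G$ be reduced. If $G[L_a\cup\dots\cup L_b]$ contains four disjoint paths from $L_a$ to $L_b$, then it contains four such paths with fallback at most $32$.*

Let $H$ be a graph with eight distinct *terminals* $a_1,\dots,a_4,b_1,\dots,b_4$, with indices modulo four. A *linkage* consists of disjoint paths $R_1,\dots,R_4$, where $R_k$ runs from $a_k$ to $b_{\pi(k)}$ for a permutation $\pi$. It is *straight* if $\pi$ is the identity. Two of its paths *touch* if they are joined by a path with no inner vertex on the linkage. We call $H$ *rigid* if:

- it has a straight linkage;
- in no linkage does any $R_k$ touch $R_{k+2}$;
- in no linkage is $\pi$ a transposition $(k,k+1)$.

The next lemma is a variant of [14, Lemma 2.4] that permits vertices of degree three.

**Lemma 11 (\*)** *Let $H$ be rigid. If every nonempty set $D$ of non-terminals with $|N(D)|\le3$ is a single vertex of degree three, then $H$ is planar.*

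**Lemma 12** *If the layers $L_{m-3},\dots,L_{m+3}$ of a reduced graph induce a planar graph, then they contain a gate.*

**Proof:** Contract the first two of these layers to a vertex $s'$, and the last two to $t'$. Fix a plane embedding. Now $s'$ is adjacent to all of $L_{m-1}$, and $t'$ to all of $L_{m+1}$.

Consider a side of a square $x,a,y,b$ at layer $m$ that contains neither $s'$ nor $t'$. It contains no vertex of $L_{m\pm1}$. A vertex of $L_m$ in it would have neighborhood $\{x,y\}$, and be dominated. So this side is a face.

Suppose that every square at layer $m$ has such a side. Around any $a\in L_m$, the edges to $L_{m-1}$ are consecutive. Otherwise two cycles $s',x,a,x'$ and $t',y,a,y'$ would cross exactly once (compare [2, Proposition 24]). So only two angles at $a$ lie between an edge to $L_{m-1}$ and an edge to $L_{m+1}$. Each square at layer $m$ through $a$ bounds a face containing one of these angles. Hence $M_m$ has maximum degree at most two, and $L_m$ is a gate.

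Otherwise, some square $x,a,y,b$ has $s'$ and $t'$ on different sides, and so it is a separator of $G$. It is a gate unless $a$ and $b$ have another common in-neighbor $x'$. In that case, the $ab$-paths through $x$, $x'$ and $y$ divide the plane into three regions. The vertex $s'$ lies between $x$ and $x'$, so $t'$ lies between $x$ and $y$. The third region is therefore a face. Thus $\{x,a,b\}$ is a separator, and contains a gate. □

**Theorem 13** *In a reduced graph without a $B_h$ minor, any $700h$ consecutive layers contain a gate.*

**Proof:** Suppose that some $700h$ consecutive layers contain no gate. Omit the first and the last, and call the rest the *window*. It contains no separator with at most three vertices. By Menger's theorem and Lemma 10, it is crossed by four disjoint paths with fallback at most 32.

Let $H(m,r)$ consist of $G[L_{m-r}\cup\dots\cup L_{m+r}]$, together with the part of each path from its first vertex in $L_{m-r}$ to its last vertex in $L_{m+r}$. The ends of these parts are its terminals. This graph lies within $r+32$ layers of $L_m$, and the remainder of the four paths avoids it.

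*Step 1: choosing $m$.* The window contains $4h$ graphs $H(m,45)$ in disjoint ranges of layers. Suppose that each has a linkage in which one path touches the three others. Substitute these linkages into the four long paths. One long path then plays this role at least $h$ times. Taking it as the spine, and contracting the interiors of the connecting paths into it, gives a $B_h$ minor. So we can fix $m$ such that in every linkage of $H(m,45)$, each path touches at most two others.

*Step 2: $H=H(m,11)$ is rigid.* Every linkage of $H$ extends along the four paths to a linkage of $H(m,45)$. The slice $L_{m-45}\cup L_{m-44}$ is connected, avoids $H$, and meets all four paths, only in their parts before $H$. It therefore gives a connected graph $\Delta^-$ on $\{1,2,3,4\}$ such that, for $kl\in E(\Delta^-)$, the paths through $a_k$ and $a_l$ touch in every extended linkage. The slice $L_{m+44}\cup L_{m+45}$ gives a similar graph $\Delta^+$ for the terminals $b_k$.

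The original linkage shows that $\Delta^-\cup\Delta^+$ has maximum degree at most two. Number the paths so that $\Delta^-$ contains the path $1,2,3,4$. In any extended linkage, a contact between $R_1$ and $R_3$, or between $R_2$ and $R_4$, would make one path touch three others. So neither occurs. In particular, $\Delta^+$ consists of at least three edges of the cycle $1,2,3,4$. A transposition $(k,k+1)$ would turn one of these edges into such a forbidden contact. Hence $H$ is rigid.

*Step 3: the middle layers are planar.* Call $L_{m-3},\dots,L_{m+3}$ the *middle*. As long as some connected set $D$ of non-terminals avoids the middle and has $|N(D)|\le3$, delete $D$ and make $N(D)$ a clique. Let $H'$ be the result.

Each such operation preserves rigidity. A straight linkage survives by using the new edges. Conversely, at most one path of a new linkage uses new edges, and it can be routed through $D$. A path from $R_k$ to $R_{k+2}$ that avoids the other two paths can also be recovered. If it needs $D$, then two vertices of $N(D)$ lie outside those other paths, so they do not enter $D$.

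Now let $D$ be a connected set of non-terminals of $H'$ such that $S=N(D)$ has at most three vertices. Then $D$ contains a middle vertex $v$. Let $D_0$ be the component of $v$ in $H-S$. It contains no terminal, since a path of $H-S$ between vertices of $H'$ yields a walk in $H'-S$.

The set $S$ misses one of the four paths in $H$. It also misses one of the four disjoint slices in layers $m-11,\dots,m-4$, and one of those in layers $m+4,\dots,m+11$. These two slices meet the missed path, so they avoid $D_0$. Thus $D_0$ lies strictly between them, and is a component of $G-S$. As $S$ is not a separator, $D_0=\{v\}$ by Definition 6.

The vertex $v$ has a neighbor in its move graph and is not dominated, so its degree is at least three. Therefore $N_G(v)=S$, no neighbor of $v$ was deleted, and $D=\{v\}$. Two such vertices cannot have the same neighborhood, since one would dominate the other. So disconnected sets $D$ with at most three neighbors do not occur.

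By Lemma 11, $H'$ is planar. It contains the middle layers, so Lemma 12 gives a gate, a contradiction. □

Lemma 7 and Theorems 9 and 13 now give the main result.

**Theorem 14** *SPR can be decided in time $n^{O(h)}$ for $n$-vertex graphs without a $B_h$ minor.*

The algorithm needs no embedding or decomposition as input.

**Corollary 15 (\*)** *For fixed $g$, $h$ and $k$, SPR is polynomial for:*

*(i) graphs that are $K_5$-minor-free, or $K_{3,h}$-minor-free, after deleting at most $k$ vertices;*

*(ii) graphs built by 3-sums from graphs that have Euler genus at most $g$ after deleting at most $k$ vertices;*

*(iii) graphs with a tree decomposition of width at most $k$ and adhesion at most three.*

Part (i) includes all graphs of treewidth three. The next statement shows that Theorem 14 cannot be proved by constructing the rerouting sequence.

**Proposition 16 (\*)** *There are $n$-vertex instances with a path decomposition of bounded width and adhesion three, in which $P\leadsto Q$ holds but requires $2^{\Omega(n)}$ steps.*

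## 6 Hardness for Separators of Size Four

Like Wrochna [18], we reduce from string rewriting. By [18, Theorem 1], there is a fixed finite set of symmetric, length-preserving rules for which equivalence of words is PSPACE-complete. We may assume the alphabet is $\{0,1\}$. To see this, encode the $j$th of $k$ letters by $110^j10^{k+1-j}$. The factor $11$ occurs only at the start of a code word, so rules apply only at aligned positions.

In our construction, the word slides along a narrow *wire*, and each rule is applied at one fixed place. We specify *levels* $0,\dots,N$ of vertices, and *triples* of vertices from two consecutive levels. The graph $G$ consists of the level vertices and one *connector* for every triple, adjacent to its three members.

**The wire.** Every level contains a copy of each of the four *tracks* $o,p,q_0,q_1$. The copy of track $u$ in level $i$ is written $u^i$. Put $s=o^0$ and $t=o^N$. Between levels $i$ and $i+1$ we use the arcs $p\to q_0$ and $p\to q_1$, and arcs between $o$ and the other three tracks. The latter point away from $o$ if $i$ is even, and towards $o$ if $i$ is odd. Every arc $u\to v$ gives the triples
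$$\{u^i,u^{i+1},v^{i+1}\}\quad\text{and}\quad\{u^i,v^i,v^{i+1}\}.$$
A *wire route* passes through consecutive levels, each time staying on its track or following an arc. It spells the letter $b$ whenever it follows $p\to q_b$.

**The rules.** Every rule gets its own range of levels $j_0,\dots,j_1$, with $j_0$ and $j_1$ even. Choose wire routes $\alpha$ and $\beta$ from $o^{j_0}$ to $o^{j_1}$ that spell the two sides of the rule, and differ at all levels in between. Add a fifth track $f^j$ for $j_0<j<j_1$, and write $f^{j_0}=o^{j_0}$. For $\gamma\in\{\alpha,\beta\}$ and $j_0<j<j_1$, add the triples
$$\{f^{j-1},f^j,\gamma^j\}\quad\text{and}\quad\{f^j,\gamma^j,\gamma^{j+1}\}.$$

For input words of length $\ell$, place $4\ell$ levels of plain wire before the rules, and $4\ell$ after them. Let $P$ and $Q$ follow wire routes that spell the two words.

**Theorem 17 (\*)** *There is a constant $k$ such that SPR is PSPACE-complete for 3-degenerate graphs that simultaneously have*

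- *treewidth at most five,*
- *treewidth at most four after deleting $k$ vertices, and*
- *a path decomposition of width at most $k$ and adhesion four.*

**Corollary 18**

*(i) On $K_{1,r}\square P_h$-minor-free graphs, SPR is polynomial for every $h$ if $r\le3$, and PSPACE-complete for some $h$ if $r\ge4$.*

*(ii) On graphs with a tree decomposition of width at most $k$ and adhesion at most $r$, SPR is polynomial for every $k$ if $r\le3$, and PSPACE-complete for some $k$ if $r\ge4$.*

*(iii) Let $\mathcal C$ be closed under minors and clique-sums. On graphs that lie in $\mathcal C$ after deleting at most $k$ vertices, SPR is polynomial for every $k$ if $K_5\notin\mathcal C$, and PSPACE-complete for some $k$ otherwise.*

**Proof:** The algorithms are given by Theorem 14 and Corollary 15, and hardness in (ii) by Theorem 17. The graph $K_{1,4}\square P_5$ has a $K_6$ minor. So $K_{1,4}\square P_{5(k+1)}$ has $k+1$ disjoint $K_6$ minors, and the graphs of Theorem 17 exclude it. This proves (i). In (iii), if $K_5\in\mathcal C$, then $\mathcal C$ contains all graphs of treewidth at most four. □

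## 7 Discussion

The method of Section 3 can be summarized as follows. If the states of a separator form a path or a cycle, then what one side needs to know about the other is how far it can turn. A component of the lifted solution graph is determined by these ranges, together with one local component for every gadget. So it suffices to compute this description for both solutions and compare. The method applies to any reconfiguration problem that can be written as a network.

Separators with four states already allow a word to be passed from one side to the other. Cutting the graphs of Section 6 at their wire levels shows that Theorem 5 fails when $K_4$ minus an edge is allowed as a dial, unless P = PSPACE.

We have not classified all minor-closed classes, and the minors of the graphs $B_h$ may themselves form a tractable class. In terms of treewidth and of excluded cliques, one case each remains open: *is SPR polynomial for graphs of treewidth four, and for $K_6$-minor-free graphs?*

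## A Proofs omitted from Section 3

### A.1 The proof of Lemma 2

Let $A$ and $A'$ be connected graphs with *height* functions onto the same interval $J$, which change by at most one along an edge. The nodes of their *product* are the pairs of equal height. An edge of the product moves one entry along an edge of constant height, or moves both entries up, or both down.

A component of the product is *full* if it attains all heights in $J$. If $J=\mathbb Z$, we also require it to contain a walk whose heights tend to $+\infty$, and one whose heights tend to $-\infty$. The finite case of the next lemma is the mountain climbing theorem, with its usual parity proof [9].

**Lemma 19** *At most one component is full. A full component projects onto $A$ and onto $A'$, and contains every pair whose height is an end of $J$.*

**Proof:** First let $J=[a,b]$. The case $a=b$ is clear. Otherwise, take a walk from height $a$ to height $b$ in each graph. Contract their steps of constant height, which one entry can make alone.

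Consider pairs of indices into these walks that have equal height. Join two pairs if both indices differ by one. If the indices of a pair have $u,u'$ higher neighbors and $v,v'$ lower neighbors, then the pair has degree $uu'+vv'$. This is one for the two first indices and for the two last indices, and is even otherwise. So these two pairs are connected, by a path that traverses both walks.

Hence every pair at height $a$ is connected to every pair at height $b$. Since every node lies on some walk from $a$ to $b$, their component projects onto both graphs.

Now let $J=\mathbb Z$. Take pairs $c$ and $c'$ in full components, and a node $x$ of either graph. Restrict all heights to $[-N,N]$, for large $N$. Then both $c$ and $c'$ still reach heights $N$ and $-N$. Moreover, in each of the two graphs, the finitely many nodes under consideration remain in one component. The finite case shows that $c$ reaches $c'$, and reaches a pair containing $x$. □

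Suppose that dial $i$ has infinite range in $K=K(\sigma,I)$. Up to translations of the dials with interval $\mathbb Z$, there are finitely many lifted states in $I$. So two states of $K$ differ by such a translation $z$, with $z_i\ne0$. Repeating a walk between them, forwards or backwards, makes coordinate $i$ tend to $+\infty$ or $-\infty$. In particular, the range is $\mathbb Z$.

Now let $K$ span $I$. By induction on $|E(T)|$ we prove Lemma 2(ii), together with the following statements:

(a) $K$ projects onto every $Y_e(\sigma,I)$.

(b) Given an end $c$ of $I_i$, and for every $e$ at $i$ a node of $Y_e(\sigma,I)$ with coordinate $c$ at $i$, some state of $K$ contains all these nodes.

For one edge there is nothing to prove. Otherwise, split $T$ at any vertex $i$ of degree at least two, into two smaller trees that share only $i$. Let $A$ and $A'$ be the components, within $I$, of the two restrictions of $\sigma$. Both span their boxes. With coordinate $i$ as height, $K$ is a full component of their product.

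Lemma 19 and the induction hypothesis give (a). They also give (b) for the dial $i$, and for a leaf of $T$, (b) follows from (a). Under the assumptions of (ii), the restrictions of $\tau$ lie in $A$ and $A'$ by induction. So $K(\tau,I)$ is a full component too, and equals $K$.

For Lemma 2(i), choose in every gadget at the dial a node with an edge through the unblocked end. By (b), some state of $K$ contains them all, and from there the dial can be turned. □

### A.2 The proof of Lemma 3

We use the maximum norm, and the standard lattice description of a periodic graph [7]. Let $X$ be the component of the gadget that underlies $u$, and take a spanning tree rooted at the node of $u$. Let $\pi(v)$ be the displacement of the tree path to $v$. Let $\Lambda$ be the lattice generated by the displacements of the fundamental cycles. These generators and the vectors $\pi(v)$ have norm at most $n$. The component of $u$ in the lift is
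$$C=\{(v,\pi(v)+\lambda): v\in V(X),\ \lambda\in\Lambda\}.$$

*Claim: any two nodes of $C$ are joined by a walk that stays within distance $6n$ of the line segment between them.*

Write the difference of their lattice vectors as a sum of generators and negated generators. Subtracting the mean from each term gives vectors of norm at most $2n$ with sum zero. By the Steinitz lemma [10], vectors in $\mathbb R^2$ of norm at most $r$ with sum zero can be ordered so that all partial sums have norm at most $2r$. In this order, the lattice points that we pass stay within $4n$ of the segment between the two lattice vectors. That segment is within $n$ of the given one, and the tree paths add at most $n$. This proves the claim.

Call a node *deep* in a box if its coordinates are at least $6n$ away from all ends. By the claim, all deep nodes of $C$ are connected within the box.

Write $Y=Y(I,J)$ and $W_1=200n^3$. If neither interval is wide, then (ii) is vacuous, and a search through the box gives (i) and (iii). Up to exchanging $I$ and $J$ in (i) and (iii), two cases remain.

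*Case 1: $|I|\le W_1$ and $J$ is wide.*

Include the first coordinate in the node. This gives a graph $X'$ with $n'\le200n^4$ nodes, whose displacements affect only the second coordinate.

As $Y$ spans, it contains two copies of one node of $X'$ with different second coordinates. Repeating a walk between them, we can rise arbitrarily far without crossing the lower end of $J$, and we can descend in the same way. This proves (ii) with $F(I')=\mathbb Z$, and shows that no end of $J$ is blocked.

Every spanning component contains a node more than $6n'$ away from the ends of $J$. So $Y$ contains a copy of every node in the component of $u$ in $X'$. A search in $X'$ therefore decides which ends of $I$ are blocked. By the claim for $X'$, we have $u'+z\in Y$ if and only if $u'+z$ and $u$ lie in the same component of the lift of $X'$. This is a coset condition, which proves (iii).

*Case 2: $|I|,|J|>W_1$.*

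We first show that every spanning component $Y$ contains a deep node. This is clear if one interval is $\mathbb Z$. Suppose that both are finite and that no node is deep.

Take a shortest path $\gamma$ in $Y$ from the horizontal middle line of the box to the vertical one, rounding both lines to integers. It lies in one closed quadrant. For this argument, reflect and translate so that the quadrant is $[0,w]\times[0,w']$, with a corner of the box at the origin. Both middle lines are at least $100n^3$ from the corresponding ends.

The first node of $\gamma$ has coordinates $(x_0,w')$ with $x_0<6n$. For each $k=1,\dots,6n^2+1$, the path has a node with first coordinate $6nk$, whose second coordinate must be less than $6n$. Two of these have the same node of $X$ and the same second coordinate. They differ by $(\delta,0)$, where $6n\le\delta\le36n^3$. The translate $\gamma+(\delta,0)$ lies in the box and meets $\gamma$, so it lies in $Y$. Its first node is deep, a contradiction.

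Consequently $u'+z\in Y$ if and only if $u'+z\in C$, which proves (iii). We next prove (ii), using only that $|I|,|J|>W_1$. Then (i) follows: an end of $J$ is blocked exactly when it is an end of $F(I)$, and symmetrically for $I$. Since $Y$ spans, $\Lambda$ is not contained in a coordinate axis.

If $\Lambda$ has rank two, it contains some $(0,\delta)$ with $\delta>0$. Apply the claim to a deep node and its translates by multiples of $(0,\delta)$. The resulting walks keep their first coordinate in $I$, and move arbitrarily far up or down without crossing the opposite end of $J$. So (ii) holds with $F(I')=\mathbb Z$.

Otherwise, after a reflection, $\Lambda$ is generated by $(p,q)$ with $1\le p,q\le n$. The coordinates of all nodes of $C$ satisfy
$$|qx-py|\le2n^2. \tag{1}$$
This gives the bound on the ends of $F(I')$. It also shows that $I$ and $J$ are both finite or both $\mathbb Z$, and the second case is trivial. Call a row $y$ *safe* for $[a,b]$ if
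$$q(a+6n)+2n^2\le py\le q(b-6n)-2n^2 .$$
By (1), all nodes of $C$ in a safe row are deep in $[a,b]\times\mathbb Z$.

Apply (1) to nodes of $Y$ in the first and last rows of $J$. It follows that every row of $J$ at least $10n^2$ from both ends is safe for $I$. So all nodes of $C$ in the middle row $y_0$ of $J$ belong to $Y$. A walk in $I'\times\mathbb Z$ from row $y_0$ to row $y$ contains a subwalk that joins these rows and stays between them. Hence the second coordinates of $Y(I',J')$ form $J'\cap F(I')$.

It remains to compute $F(I')$ for finite $I'$. Let $y_1$ be the highest row that is safe for $I'$. All nodes of $C$ in this row belong to $Y(I',\mathbb Z)$. So we find $\max F(I')$ by searching from them, among the nodes of $C$ with $x\in I'$ and $y\ge y_1$. By (1), there are $O(n^5)$ such nodes. The minimum is found in the same way. □

### A.3 The proof of Lemma 4

Let $I^*$ be the box of ranges. Then $K(\sigma,I^*)=K(\sigma,I^+)$ spans $I^*$. By Lemma 2(i), every end of a wide interval of $I^*$ is blocked by some gadget.

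For $e=ij$ with $I_j$ wide, let $F_{e,j}$ be the function of Lemma 3(ii), with $j$ as second coordinate. Define
$$U_{e,j}=F_{e,j}(V_{i,e}),\qquad V_{i,e}=\begin{cases}I_i&\text{if $I_i$ is not wide,}\\ \bigcap_{f\ni i,\ f\ne e}U_{f,i}&\text{otherwise,}\end{cases}$$
where an empty intersection is $\mathbb Z$. This is a recursion over subtrees of $T$. By induction, $I_i^*\subseteq V_{i,e}$ and $I_j^*\subseteq U_{e,j}$. By Lemma 3(ii), all these intervals have polynomially many bits and can be computed in polynomial time.

We show by the same induction that if $e$ blocks an end $c$ of $I_j^*$, then $c$ is the corresponding end of $U_{e,j}$.

First, the set $Y_e(\sigma,I^*)$ does not grow when $I_i^*$ is replaced by $V_{i,e}$. This is clear if $I_i$ is not wide. Otherwise, an end of $I_i^*$ that $e$ does not block is blocked by some $f\ne e$. By induction it is an end of $U_{f,i}$, and hence of $V_{i,e}$.

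Since $e$ blocks $c$, the set still does not grow when $c$ is then moved outwards by one. By the last statement of Lemma 3(ii), $c$ is an end of $U_{e,j}$. It follows that $I_j^*=\bigcap_{e\ni j}U_{e,j}$ for every wide $I_j$. □

## B Proofs omitted from Section 4

### B.1 The proof of Lemma 7

We repeatedly repair the first violated condition of Definition 6. Each repair takes polynomial time and deletes something.

For condition 2, note that rerouting $P$ never leaves the component of $M_i$ that meets $P$. Delete the other components, and answer negatively if this deletes a vertex of $Q$.

For conditions 3 and 4, we find a set $D$ and a layer-preserving homomorphism $r:G\to G-D$ that fixes $G-D$, such that $R\leadsto r(R)$ for every S-path $R$. The map $r$ sends rerouting sequences to rerouting sequences, up to repetitions. So $G-D,r(P),r(Q)$ is an equivalent instance. If $a$ is dominated by $b$, take $D=\{a\}$ and $r(a)=b$.

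Now let $D$ be a component that violates condition 4. It meets the layers $i,\dots,j$, with $j>i$. So $N(D)$ contains vertices $u\in L_{i-1}$ and $w\in L_{j+1}$. Some $st$-path avoids $D$. Hence for $i\le k\le j$, the connected graph $M_k$ has an edge $ab$ with $a\in D$ and $b\notin D$. For every such edge and every square $x,a,y,b$,
$$b\in N(D)\quad\text{or}\quad x,y\in N(D). \tag{2}$$

For $k=i$, this shows that $N(D)$ has a third vertex $v$, and that a forward path of length at most two joins $u$ to $v$ outside $D$. For $k=j$, we get such a path from $v$ to $w$. Let $r$ send each vertex of $D$ to the vertex of these paths in its layer. Since $N(D)=\{u,v,w\}$, this is a homomorphism.

If an S-path contains $v$, each of its vertices in $D$ lies directly between $u$ and $v$, or between $v$ and $w$. It can be replaced by its image in one step.

Any other S-path that meets $D$ runs through $D$ from $u$ to $w$. Let $v\in L_k$. Both $u$ and $w$ are within two layers of $L_k$. So, after adjusting its two neighbors, a vertex of the path in $D\cap L_k$ can be moved along any edge of $M_k$. By (2), and since $j>i$, every edge of $M_k$ that leaves $D$ ends in $v$. We can therefore reroute the part between $u$ and $w$ to contain $v$, and then to its image under $r$. □

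### B.2 The proof of Theorem 9

Let $S$ be a gate of the first kind, and let $A$ be the component of $s$ in $G-S$. Suppose that $L_k$ avoids $S$, and that $S$ has vertices both before and after it. If $L_k\subseteq A$, then the later vertices of $S$ form a separator. If $L_k\cap A=\emptyset$, the earlier ones do. So by minimality, $M_k$ has an edge with exactly one end in $A$. Its square shows that $S$ meets $L_{k-1}$ and $L_{k+1}$. Thus successive layers that meet $S$ are at most two apart.

*The network.* The dial of a gate has the gate as its vertex set.

- For the first kind, two vertices are adjacent if they share a layer, or are joined by a forward path of length at most two.
- For the second kind, the dial is $M_i$.
- For the third kind, it is the square.

All these dials have maximum degree at most two. Call their edges within a layer *flips*, and their other edges *shifts*.

Gates can be found by enumeration. Choose $S_0=\{s\}$, gates $S_1,\dots,S_m$, and $S_{m+1}=\{t\}$ in disjoint, increasing ranges of layers, with consecutive sets within $O(c)$ layers. The sets $S_0$ and $S_{m+1}$ are one-vertex dials.

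The nodes of the $j$th gadget are the forward paths from $S_{j-1}$ to $S_j$, with their ends as positions. There are $n^{O(c)}$ of them. Two nodes are adjacent if:

- they differ in one inner vertex; or
- they differ in one end, along a flip; or
- one extends the other by a path of length at most two, between the ends of a shift.

A state is an S-path with one *mark* in every gate. Each step changes at most one vertex of this path. For a shift, this holds because one gadget gains, and the other loses, a path of length at most two with the same ends. So reachability in the network implies $P\leadsto Q$.

For the converse, we declare some vertices of $R\cap S$ *good*, at least one for every S-path $R$ and gate $S$, such that:

(a) one can pass between any two good marks of $R$ in $S$, without moving other marks;

(b) for every rerouting step from $R$ to $R'$, either some vertex of $S$ is good for both, or the step changes a good vertex of $R$ into a good vertex of $R'$ along a flip.

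Then every rerouting sequence can be followed in the network, between any good markings of $P$ and $Q$. Theorem 5 completes the proof.

*Second kind.* The mark is unique, and (a) and (b) are clear.

*Third kind.* All marks are good. Shifts give (a), unless $R\cap S=\{x,y\}$. In that case, temporarily reroute through $a$. If $R\cap R'\cap S$ were empty, the step would exchange $a$ and $b$. But then both paths contain $x$. This gives (b).

*First kind.* Call $R$ *exceptional* if $R\cap S=\{u,w\}$, where $w$ is at least three layers after $u$. The third vertex of $S$ then lies in a layer strictly between them. The vertices of $R$ between $u$ and $w$ lie all in $A$, or all outside $A$. Only $w$ is good in the first case, and only $u$ in the second. On other paths all marks are good, and shifts give (a).

If neither $R$ nor $R'$ is exceptional, (b) is immediate. Suppose that $R$ is exceptional, with good vertex $g$. Its predecessor lies in $A$, and its successor lies outside $A\cup S$. A replacement for $g$ would have to lie in $S$, in the same layer, which is impossible. So $g\in R'$. If $R'$ is also exceptional, the two paths share a vertex between $u$ and $w$. In either case, $g$ is good for $R'$. □

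## C Proofs omitted from Section 5

### C.1 The proof of Lemma 10

For $k=0,\dots,3$, we turn $k$ disjoint paths with fallback at most $8k$ into $k+1$ paths with fallback at most $8k+8$.

We use the usual flow network. Each vertex becomes an arc $v^-v^+$ of capacity one. Each edge $uv$ gives arcs $u^+v^-$ and $v^+u^-$ of infinite capacity. A source is joined to $L_a$, and $L_b$ to a sink. The given paths form a flow that is not maximum.

For $a\le m\le b$, let $U_m$ consist of $L_a\cup\dots\cup L_m$, together with all vertices that precede one of its vertices on a given path. No vertex of $U_m$ lies beyond layer $m+8k$. Let $Z_m$ be the set of nodes reachable from the source in the residual network, using only copies of vertices in $U_m$. These sets are nested. No arc with flow enters $Z_m$, since its reverse would lead to its tail.

Take an augmenting path. For $m=b,\dots,a$ in turn, replace its part up to the last node in $Z_m$ by a path inside $Z_m$. The result never re-enters any $Z_m$. So after augmenting, still no arc with flow enters any $Z_m$. Discarding cycles leaves $k+1$ disjoint paths.

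Suppose that one of them visits layer $m+8k+1$, and later layer $m-8$. After the first of these visits, it avoids $Z_m$.

Let $X$ be the set of vertices $v$ with $v^-\in Z_m$ and $v^+\notin Z_m$. They lie on the old paths, at most one on each. So one of the four disjoint slices in layers $m-7,\dots,m$ avoids $X$. The augmenting path lies in $Z_m$ up to its first visit to this slice. The slice is connected and avoids $X$, so $v^+\in Z_m$ for all its vertices $v$. But the new path must cross this slice on its way back, a contradiction. □

### C.2 The proof of Lemma 11

We use the two paths theorem [15,16]. Let $v_1,\dots,v_4$ be distinct vertices of a graph $F$ that has no *cross*, that is, no disjoint paths from $v_1$ to $v_3$ and from $v_2$ to $v_4$. Then there are disjoint, mutually non-adjacent sets $D_i$ of other vertices with $|N(D_i)|\le3$ and the following property. After deleting every $D_i$ and making $N(D_i)$ a clique, the graph can be drawn in a disc with $v_1,\dots,v_4$ on the boundary in order, such that the triangles $N(D_i)$ bound distinct faces.

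Call $D$ *flat* if $F[D\cup N(D)]$ can be drawn in a disc with $N(D)$ on the boundary. Flat sets can be put back into the drawing. So if all sets of other vertices with at most three neighbors are flat, then $F$ itself has such a drawing.

*Choosing the linkage.* This step is an argument of Tutte; see [14, Lemma 2.1]. Call a component of $H$ minus a linkage *stable* if it has neighbors on at least two paths. Choose a straight linkage with the most vertices in stable components, and subject to this with the fewest vertices. Its paths are induced.

Suppose that some component has all its neighbors on $R_1$. It has at least three of them. Call a vertex of $R_1$ *covered* if it lies strictly between two neighbors of such a component. A covered vertex has no neighbor on another path or in a stable component. Otherwise, rerouting $R_1$ through the covering component would increase the number of stable vertices.

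Take a maximal subpath of covered vertices, together with the components that cover them. This set has only two neighbors, contrary to the assumption. So all components are stable.

By rigidity, every component, and every edge between two paths, attaches to exactly two consecutive paths. Let $F_k$ be induced by $R_k$, $R_{k+1}$ and the components between them. We show that $F=F_1$ can be drawn in a disc with $a_1,b_1,b_2,a_2$ on the boundary in order. Everything else in $F$ then lies between $R_1$ and $R_2$, since it attaches to both. The same holds for each $F_k$, and the four strips glue to a drawing of $H$ on a cylinder.

*Drawing $F$.* A cross in $F$ would give the transposition $(1,2)$. So it suffices to show that every nonempty set $D$ of non-terminals with $|N_F(D)|\le3$ is flat.

If $D$ avoids both paths, then $N_F(D)=N_H(D)$, and $D$ is a single vertex of degree three. Each path that meets $D$ contains two of its neighbors. So we may assume that $D$ meets $R_1$ and avoids $R_2$.

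If $N_F(D)\subseteq R_1$, then $D\subseteq R_1$, because every other vertex has a path to $R_2$ that avoids $R_1$. Such a set is flat. These observations also show:

(†) A nonempty set of non-terminals with at most two neighbors in $F$ is a subpath of $R_1$ or $R_2$, whose vertices have degree two in $F$.

In the remaining case, $N_F(D)=\{u,v,c\}$, where $c\notin R_1$, and $D\cap R_1$ is the interior of the subpath from $u$ to $v$. There is a path, possibly trivial, from $c$ to $R_2$ that avoids $R_1$. It also avoids $D$, which it could only leave through $c$.

Form $F'$ from $F[D\cup\{u,v,c\}]$ by adding a vertex $z$, adjacent to those vertices of $D$ that have a neighbor in $H-F$. Each of them lies on $R_1$, and is joined to $R_4$ by an edge or through a component in $F_4$.

The graph $F'$ has no cross for $u,c,v,z$. Otherwise we could reroute $R_1$ along the $uv$-path, and the $cz$-path would make $R_2$ touch $R_4$.

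Let $D'\subseteq D$ be nonempty, with at most three neighbors in $F'$. If $z$ is not among them, then $D'$ has the same neighbors in $H$, and is a single vertex. Otherwise (†) applies, and $D'$ is a path with some edges to $z$. In both cases $D'$ is flat in $F'$. So $F'$ can be drawn in a disc with $u,c,v,z$ on the boundary, and $D$ is flat. □

### C.3 The proof of Corollary 15

Contracting the three paths of $B_h$ other than the spine gives a $K_{3,h}$ minor. In $B_4$, two spine vertices can be used to make the three contracted paths pairwise adjacent, and the other two complete a $K_5$ minor. Graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor. So each of these classes excludes some $B_h$.

The graph $B_{(k+1)h}$ contains $k+1$ disjoint copies of $B_h$. So excluding some $B_h$ is preserved under adding $k$ vertices.

It is also preserved under 3-sums. For $h\ge2$, obtain $B'$ from $B_{3h}$ by contracting the three paths other than the spine in consecutive groups of three. Then $B'$ consists of $h$ copies of $K_{3,3}$, each with a path on one side, and consecutive copies are joined by four disjoint edges.

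After deleting three vertices, each copy stays connected unless its three spine vertices were deleted. In that case its other vertices remain attached to the neighboring copies. Hence $B'$ is 4-connected. It also has a $B_h$ minor.

A 4-connected minor of a 3-sum is a minor of one of the summands. So 3-sums of $B_h$-minor-free graphs exclude $B'$, and hence $B_{3h}$. This proves (i) and (ii). The graphs in (iii) are 3-sums of graphs with at most $k+1$ vertices. □

### C.4 The proof of Proposition 16

Consider integer sequences $x_0,\dots,x_{3k}$ that satisfy
$$x_i-x_{i+1}\in\{0,1\}\ \text{ if } i\not\equiv2 \pmod 3,\qquad |x_i-2x_{i+1}|\le1\ \text{ if } i\equiv2\pmod 3 .$$
Let $L_{i+1}$ consist of the residues of $x_i$, taken modulo 3 if $3\mid i$, and modulo 6 otherwise. Join residues in consecutive layers if they have representatives that satisfy the condition. Join $s$ to the first of these layers, and $t$ to the last. This graph has $15k+5$ vertices, and its layers of size three give the path decomposition.

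An S-path and a representative of $x_{3k}$ determine the whole sequence, from right to left. The value of $x_0$ modulo $3\cdot2^k$ depends only on the path.

A rerouting step at index $i$ changes $x_i$ by one, or by at most two if $i\equiv2$. (For $i=3k$ we choose the new representative accordingly.) For $i\equiv0,1,2$, the values of $x_{i-1}$ allowed before or after the step lie among five, three or four consecutive integers, respectively. These have distinct residues, so no other entry changes. Hence $x_0$ changes by at most one in each step.

On the other hand, every condition allows one of its two variables to be increased by one. Since the conditions form a path, some variable can always be increased. Repeating this makes $x_0$ tend to infinity. So from any S-path one can reach another for which at least $3\cdot2^{k-1}$ steps are needed. □

## D Proofs omitted from Section 6

We prove Theorem 17. Membership in PSPACE is known [1].

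*The routes $\alpha$ and $\beta$ exist.* View them as two pebbles. They first move from $o$ to two different tracks among $p,q_0,q_1$, arriving at an odd level. Within the next two levels, either pebble can pass through $o$ to the free one of these tracks, spelling nothing, while the other waits. Such moves connect all six placements.

A pebble on $p$ can also move to a free $q_b$ and wait for one level, spelling $b$. So each pebble can spell its word without meeting the other. Finally, both move to $o$ from an odd level.

*Routes and moves.* The level vertices of an S-path form a *route*: one vertex from each level, with consecutive vertices in a common triple. Connectors can be exchanged freely. So rerouting amounts to the following moves on routes: $x,a,y$ can become $x,b,y$ exactly when $\{x,a,b\}$ and $\{a,b,y\}$ are triples.

If $a$ and $b$ are wire vertices, then both triples belong to the wire. In terms of tracks, these *wire moves* are
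$$p,p,q_b\leftrightarrow p,q_b,q_b\qquad\text{and}\qquad u,u,u\leftrightarrow u,v,u,$$
where the second requires an arc $u\to v$ followed by an arc $v\to u$. Both preserve the word. Since $\alpha^j\ne\beta^j$, the only other moves are
$$f^{j-1},\gamma^j,\gamma^{j+1}\leftrightarrow f^{j-1},f^j,\gamma^{j+1}. \tag{3}$$

*Wire routes from $s$ to $t$ with the same word are equivalent.* A transition $p\to q_b$ that is preceded by a wait can be made one level earlier. A transition $u\to v$ involving $o$ that is preceded by two waits can be made two levels earlier, by
$$u,u,u,v\ \to\ u,v,u,v\ \to\ u,v,v,v .$$
Make all transitions as early as possible. If two consecutive transitions are $u\to v$ and $v\to u$, then by parity there is now no wait between them, and they can be cancelled.

Repeat until nothing changes. The edges at $o$ form a spanning tree on the four tracks, so the remaining sequence of transitions is determined by the word. So is their timing.

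*Equivalent words give equivalent routes.* Starting from an even level, the tracks $o,p,q_b,q_b,o$ spell $b$. So any word of length at most $\ell$ fits before the rules, and also after them.

To apply a rule $u\leftrightarrow v$ to a word $xuy$, pass to a route that spells $x$ before the rules, follows $\alpha$, and spells $y$ after the rules. The moves (3), for increasing $j$, change $\alpha$ into the fifth track. For decreasing $j$, they change the fifth track into $\beta$.

*Equivalent routes have equivalent words.* A route can enter $f^j$ only from $f^{j-1}$. So if it uses a fifth track, it contains $f^{j_0},\dots,f^j,\gamma^{j+1}$ for some $\gamma\in\{\alpha,\beta\}$. Replace this part by $\gamma^{j_0},\dots,\gamma^{j+1}$, taking $\gamma=\alpha$ if $j+1=j_1$. Define the word of the route to be the word of the resulting wire route.

A wire move changes a vertex whose two neighbors on the route are wire vertices. It therefore leaves the replaced parts intact, and preserves the word. A move (3) does not change the resulting wire route, unless $j+1=j_1$ and $\gamma=\beta$. In that case it applies the rule. This proves that the reduction is correct.

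*The structure of $G$.* Connectors have degree three, and the other vertices form an independent set. So $G$ is 3-degenerate. The rules are fixed, so they occupy a bounded number of levels. Cutting at the levels without a fifth track gives a path decomposition of bounded width and adhesion four.

Between two consecutive levels, the possible changes of track form an acyclic digraph. Start with level $i$ as a bag, and process the tracks in reverse topological order. For each track, add its vertex in level $i+1$ and then remove its vertex in level $i$, where these exist.

This gives a path decomposition with bags of size at most six, in which any two members of a triple share a bag. Hence every triple lies in a bag, and its connector can be placed in a new leaf bag of size four. So $G$ has treewidth at most five. After deleting the boundedly many vertices $f^j$ with $j_0<j<j_1$, all bags have size at most five. □
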